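\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tri}{\vartriangleleft}
\newcommand{\eq}{\simeq}
\newcommand{\opp}{^{\mathrm{op}}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ATIME}{\mathrm{ATIME}}

\title{On periodic positions in Hex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A periodic family of Hex positions is obtained by placing $n$ copies
  of one pattern of stones between two fixed end patterns. We ask for
  which $n$ Black can be connected. We show that every set of integers
  decidable in alternating time $O(n)$ occurs, on boards with a fixed
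  number of rows, and that every set that occurs is decidable in
  alternating time $O(n\log n)$. For example, some pattern connects
  exactly when it is repeated a prime number of times. It is
  undecidable whether all members of a periodic family are connected,
  and there is a single family for which finding the winner from the
  binary digits of $n$ is EXPSPACE-complete. In Bridg-It, by contrast,
  the winner is always eventually periodic in $n$. We also show that it
  is undecidable whether the first player wins on all square boards
  covered by a given doubly periodic pattern.
\end{abstract}

\section{Introduction}

In the game of Hex, Black and White take turns occupying the empty
cells of a board made of hexagons. Each player owns two opposite edges
of the board and tries to join them by a chain of stones. In this
paper, Black owns the left and right edges. A position is a
\emph{virtual connection} if Black wins it even with White moving first.

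Any single position can in principle be solved by search. Much of the
theory of Hex, however, concerns infinite families in which a pattern
is repeated arbitrarily often. Ladders are the most familiar case.
Others are the $4\times n$ strips analyzed by Selinger \cite{Selinger},
and the long crescents and chains of switches of Demer and Selinger
\cite{DS}. Such families have been treated one at a time, typically by
finding a local equivalence and applying induction. One would like to
know how the winner can depend on the length in general, and whether
there is a method that settles all lengths at once. We answer the first
question up to a logarithmic factor, and the second in the negative.

A \emph{block} of height $k$ is a parallelogram of cells with $k$ rows,
in which each cell is black, white, or empty. Blocks of equal height
can be placed side by side. We write $AS^nB$ for the board consisting
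of $A$, then $n$ copies of $S$, then $B$. The \emph{spectrum} of this
\emph{periodic family} is
\[
  \Spec(A,S,B)=\{\,n\geq 1 \mid AS^nB \text{ is a virtual connection}\,\}.
\]
Let $\ATIME(f(n))$ be the class of languages accepted by alternating
multitape Turing machines in $O(f(n))$ steps on inputs of length $n$
\cite{CKS}. We regard a set of positive integers as a language by
writing its members in unary.

\begin{theorem}\label{thm:main}
  There are a number $k$ and blocks $A,B$ of height $k$ with the
  following property. For every set $L$ of positive integers in
  $\ATIME(n)$, there is a block $S$ of height $k$ such that
  $\Spec(A,S,B)=L$. Conversely, the spectrum of every periodic family,
  of any height, is in $\ATIME(n\log n)$.
\end{theorem}

The class $\ATIME(n)$ contains every set whose members can be
recognized from their binary digits in space $O(\sqrt n)$. So the
primes form a spectrum, as do the integers that are not
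counterexamples to Goldbach's conjecture.

\begin{theorem}\label{thm:undecidable}
  There are a number $k$ and blocks $A,B$ of height $k$ for which the
  following problem is $\Pi^0_1$-complete, and hence undecidable: given
  a block $S$ of height $k$, is $AS^nB$ a virtual connection for all
  $n\geq 1$?
\end{theorem}

These results may be surprising, because the winner of a completely
filled board with $k$ rows can be found by a finite automaton. The
stones carry only a bounded amount of information from one block to the
next. But distant blocks also interact through the number of moves that
the players must spend in them. Demer and Selinger \cite{DS} discovered
positions, called \emph{superswitches}, that compare two such numbers
by a race. In their positions, the two numbers are fixed in advance. We
arrange for the players to determine them during the game, by walking
up and down the board several times. One race at the end is then enough
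to verify a computation.

The complexity of individual positions is well understood. Even and
Tarjan \cite{ET} proved that the vertex Shannon game is
PSPACE-complete, and Reisch \cite{Reisch} did the same for Hex. In
those reductions, the instance is written into the board, whereas in a
periodic family only the length varies. Hardness results of the latter
kind were obtained for two-dimensional tilings by Gottesman and Irani
\cite{GI}, and undecidability for a translation-invariant class of heap
games by Larsson and W\"astlund \cite{LW}. We know of no earlier
results of either kind for finite Hex boards. Besides superswitches, we
borrow the idea of a forced sequence of choices from \cite{ET,Reisch},
and the idea of describing linear time by quantification over words
from finite model theory, in particular from Lynch \cite{Lynch}.

\subsection*{Outline of the paper}

Section~\ref{sec:background} recalls what we need from combinatorial
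game theory, and Section~\ref{sec:gadgets} describes two gadgets. In
Section~\ref{sec:sweep}, we define an auxiliary class of games called
sweep games and realize them by Hex blocks. This is the main
construction. In Section~\ref{sec:machines}, we show that sweep games
simulate alternating Turing machines. Section~\ref{sec:spectra} deduces
Theorems~\ref{thm:main} and~\ref{thm:undecidable} and compares Hex with
Bridg-It. Section~\ref{sec:doubly} treats doubly periodic patterns,
which have no end blocks.

\section{Background}\label{sec:background}

\subsection{Passable games}

We use Selinger's theory of games over a poset of outcomes
\cite{Selinger}; a summary is in \cite[Sec.~3]{DS}. All games are short,
and Black is the left player. A game is either an atom of the poset, or
has non-empty sets of left options $G^L$ and right options $G^R$. Games
are compared by relations $\leq$ and $\tri$, and $G\eq H$ means
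$G\leq H\leq G$. A move in a sum of games is a move in one summand, and
the outcome of the sum is the tuple of the summands' outcomes. We need
the following results of \cite{Selinger} about the class of
\emph{passable} games.
\begin{itemize}
\item Every Hex position is passable, as is every option of a passable
  game.
\item Taking sums and applying monotone functions to outcomes both
  preserve passability. Both respect equivalence of passable games.
\item Every passable game over $\Bool=\{\bot,\top\}$ is equivalent to
  $\bot$, $\{\top\mid\bot\}$, or $\top$.
\end{itemize}

We say that a player \emph{secures} a set $U$ of outcomes in a game if,
moving second in alternating play, the player can force the final atom
to be in $U$. We always take $U$ to be upward closed for Black and
downward closed for White.

\begin{lemma}\label{lem:secure}
  Black secures $U$ in a passable game $G$ if and only if
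  $\chi_U(G)\eq\top$, where $\chi_U$ is the indicator function of $U$.
  In that case, Black can also force $U$ moving first. If Black secures
  $U_i$ in the passable game $G_i$ for $i=1,\ldots,m$, then Black
  secures $U_1\times\cdots\times U_m$ in their sum. The dual statements
  hold for White.
\end{lemma}

\begin{proof}
  For a game $Y$ over $\Bool$, the definition of the order says that
  $\top\leq Y$ if and only if $\top\tri Y$ and $\top\tri Y^R$ for all
  $Y^R$. It also says that $\top\tri Y$ if and only if $Y$ is the atom
  $\top$ or $\top\leq Y^L$ for some $Y^L$. When $Y$ is passable and not
  atomic, the clause $\top\tri Y$ in the first statement is redundant.
  Indeed, if $Y\not\eq\top$, then $Y\leq\{\top\mid\bot\}\tri\bot$, so
  some $Y^R\leq\bot$, and $\top\tri Y^R$ fails. By induction,
  $\top\leq Y$ and $\top\tri Y$ therefore mean that Black wins $Y$
  moving second and first, respectively. This proves the first two
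  claims. For the third, the indicator function of the product is the
  conjunction of the $\chi_{U_i}$, and each $\chi_{U_i}(G_i)$ may be
  replaced by $\top$.
\end{proof}

\subsection{Superswitches}

Consider a region with three black terminals. We call terminal 3 the
\emph{pole} and terminals 1 and 2 the \emph{contacts}. Let $a$ be the
outcome in which the pole is joined to contact 2 only, and $b$ the
outcome in which it is joined to contact 1 only. These outcomes are
incomparable. The superswitches and their duals are the passable games
\[
  G_0=G\opp_0=a,\qquad
  G_{m+1}=\{a,b\mid G_m\},\qquad
  G\opp_{m+1}=\{G\opp_m\mid a,b\}.
\]
We call $G_m$ a \emph{black switch} and $G\opp_m$ a \emph{white switch}
of \emph{depth} $m$. A move by the owner sets the switch to either
contact. A move by the opponent lowers its depth by one. In particular,
the owner of a switch of depth at least 2 can secure either setting.

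The \emph{concatenation} $G+_cH$ joins contact 2 of $G$ to the pole of
$H$, and joins the two contacts numbered 1. The \emph{juxtaposition}
$G+_jH$ joins like-numbered contacts, and its outcome is $\top$ if the
two poles end up connected and $\bot$ otherwise.

\begin{proposition}[Demer and Selinger {\cite[Secs.~4.1--4.3]{DS}}]
  \label{prop:switches}
  Each $G_m$ and each $G\opp_m$ is the value of a 3-terminal Hex
  position. We have $G_m+_cG_{m'}\eq G_{m+m'}$, and likewise for the
  duals. Moreover, $G_m+_jG\opp_{m'}$ is equivalent to $\top$ if
  $m>m'-1$, and to $\bot$ if $m<m'-1$.
\end{proposition}

The realization of $G_1$ in \cite{DS} has 12 empty cells and was
checked there by computation. We need no further computations.

\subsection{Networks}\label{ssec:networks}

A \emph{network} is a plane arrangement of cells and switches, joined
by \emph{wires}, which may branch. Each cell lies between two wires and
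connects them if Black occupies it. Some wires are attached to the left
or right edge, and Black wins if these edges end up connected.

A network can be drawn on a large enough Hex board, as in
\cite[Sec.~2.2]{DS}. Wires become chains of black stones, switches
become the positions of Proposition~\ref{prop:switches} or their mirror
images, and the remaining space is filled with white stones. If
finitely many networks are drawn in rectangles, and their wires meet
the sides to be joined at the same heights, then we obtain blocks of a
common height that fit together in the same way.

Because sums respect equivalence, the resulting Hex position has the
same value as the network in which each switch is played as the
abstract game $G_m$ or $G\opp_m$. From now on, we play in networks.

\section{Two gadgets}\label{sec:gadgets}

\subsection{Crossings}

Two black chains cannot cross without touching. But we can let Black
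use either one of two crossing wires, while preventing Black from using
both or from turning the corner. Restricted crossings also appear in
the planar reduction of Lichtenstein and Sipser \cite{LS}. For us, the
restriction is useful, since it lets one wire rule out another.

A \emph{crossing} is the network in Figure~\ref{fig:gadgets}(a). It has
black switches $K_1,\ldots,K_4$ of depth 4, whose poles are joined at
the center. It has white switches $W_1,\ldots,W_4$ of depth 24, whose
poles are its \emph{ends} $1,\ldots,4$. One contact of $K_i$ is joined
to a contact of $W_i$, and the other to a contact of $W_{i+1}$, with
indices modulo 4. An outcome is \emph{exclusive} if it connects no two
ends, or only ends 1 and 3, or only ends 2 and 4.

\begin{figure}
  \centering
  (a)
  \begin{tikzpicture}[scale=0.85,baseline=0,font=\scriptsize]
    \foreach \i/\t in {1/180,2/90,3/0,4/270} {
      \node[draw] (W\i) at (\t:1.7) {$W_{\i}$};
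      \draw (W\i) -- (\t:2.3);
      \node at (\t:2.5) {$\i$};
    }
    \foreach \i/\t in {1/135,2/45,3/315,4/225} {
      \node[draw,fill=black!25] (K\i) at (\t:1.2) {$K_{\i}$};
      \draw (K\i) -- (0,0);
    }
    \fill (0,0) circle (2pt);
    \draw (W1)--(K1)--(W2)--(K2)--(W3)--(K3)--(W4)--(K4)--(W1);
  \end{tikzpicture}
  \quad(b)
  \begin{tikzpicture}[scale=0.62,baseline=0,font=\scriptsize,
      c/.style={draw,circle,fill=white,inner sep=1pt},
      s/.style={draw,fill=white,minimum size=3mm}]
    \draw (-0.5,0) -- (0,0);
    \draw (2,-1.6) -- (2,1.6);
    \draw[->] (2,0) -- (2.9,0);
    \foreach \h in {1.6,-1.6} {
      \draw (0,0) -- (1,\h) -- (4.2,\h);
      \draw[->] (3,\h) -- (3,1.55*\h) -- (3.9,1.55*\h);
      \draw (8.4,\h+0.8) -- (5,\h+0.8) -- (4.2,\h) -- (5,\h-0.8) -- (8.4,\h-0.8);
      \draw (6,\h-0.8) -- (6,\h+0.8);
      \draw[->] (6,\h) -- (6.9,\h);
      \node[s] at (6,\h) {};
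    }
    \node[s] at (2,0) {};
    \node[c] at (1,1.6) {$x_0$};      \node[c] at (1,-1.6) {$x_1$};
    \node[c] at (3,2.48) {$e_0$};     \node[c] at (3,-2.48) {$e_1$};
    \node[c] at (5,2.4) {$y_{00}$};   \node[c] at (5,0.8) {$y_{01}$};
    \node[c] at (5,-0.8) {$y_{10}$};  \node[c] at (5,-2.4) {$y_{11}$};
    \node[c] at (7.5,2.4) {$z_{00}$}; \node[c] at (7.5,0.8) {$z_{01}$};
    \node[c] at (7.5,-0.8) {$z_{10}$};\node[c] at (7.5,-2.4) {$z_{11}$};
  \end{tikzpicture}
  \caption{(a) A crossing. (b) A round. Circles are cells, squares are
    white switches, and arrows are escapes.}
  \label{fig:gadgets}
\end{figure}

\begin{lemma}\label{lem:crossing}
  After at most two white moves in a crossing, Black can secure the
  connection of whichever pair of opposite ends Black chooses. After at
  most two black moves in a crossing, White can secure an exclusive
  outcome.
\end{lemma}

\begin{proof}
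  Say that end $i$ is \emph{held} if $K_{i-1}$ and $K_i$ are both set
  towards $W_i$. A held end is joined to the center however $W_i$ is
  set. After two white moves, each $K_i$ has depth at least 2, so by
  Lemma~\ref{lem:secure}, Black can secure that ends 1 and 3 are held,
  or that ends 2 and 4 are held.

  For the second claim, White first plays in the black switches until
  all are atomic, which takes at most 16 moves. White then uses 4 moves
  to set the white switches. This is possible because Black has made at
  most 22 moves before the last of them. If end $i$ is not held, White
  sets $W_i$ towards a black switch that points away from it, which
  isolates end $i$. Since adjacent ends cannot both be held, the outcome
  is exclusive.
\end{proof}

From now on, whenever two wires in a drawing cross, we insert this
gadget.

\subsection{Rounds}

The next gadget makes White choose a bit and then makes Black choose a
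bit. A \emph{fork} has an entry wire that is joined to two exit wires
by one cell each. It also has a white switch of depth 24, with one
contact on each exit wire. The pole of this switch is called an
\emph{escape}. If Black occupies both cells, the entry is joined to the
escape however the switch is set. Escapes will lead to Black's right
edge, so that a fork behaves like the two-cell choice gadget of
\cite{DSW}.

A \emph{round} is shown in Figure~\ref{fig:gadgets}(b). It starts with a
fork with cells $x_0,x_1$. The exit behind $x_\alpha$ is joined to a
further escape by a cell $e_\alpha$. It is also the entry of a fork
with cells $y_{\alpha0},y_{\alpha1}$. The exit behind $y_{\alpha\beta}$
leads through a cell $z_{\alpha\beta}$ to exit $(\alpha,\beta)$ of the
round. A \emph{proper play} of the round is a sequence of the form
\[
  \begin{array}{cccccc}
    \text{White}&\text{Black}&\text{White}&\text{Black}&\text{White}&\text{Black}\\
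    x_{1-\alpha}&x_\alpha&e_\alpha&y_{\alpha\beta}&y_{\alpha,1-\beta}&z_{\alpha\beta}.
  \end{array}
\]
Afterwards, the entry is joined to exit $(\alpha,\beta)$. If White sets
the switches of the two forks involved towards the exits behind
$x_{1-\alpha}$ and $y_{\alpha,1-\beta}$, then the entry is joined to no
other exit and to no escape, even if all remaining cells become black.

We say that Black has \emph{escaped} if the black cells join the entry
to an escape for every setting of the round's switches. White has
\emph{blocked} if some setting of these switches separates the entry
from all exits and escapes, even if all remaining cells become black.

\begin{lemma}\label{lem:round}
  Suppose that a network contains an untouched round, and White is to
  move.
  \begin{enumerate}
  \item[(a)] Black can force either a proper play, choosing $\beta$ after
    seeing $\alpha$, or a position in which Black has escaped.
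  \item[(b)] White can force either a proper play, choosing $\alpha$, or
    a position in which White has blocked.
  \end{enumerate}
  In both cases, the player moves only in cells, and the opponent makes
  at most two moves in switches anywhere in the network.
\end{lemma}

\begin{proof}
  (a) Suppose that White's first move is neither $x_0$ nor $x_1$. Black
  picks $\alpha$ such that $e_\alpha$ is still empty, and takes
  $x_\alpha$. After White's next move, Black takes $e_\alpha$ or
  $x_{1-\alpha}$, and has escaped. If White starts properly but omits
  $e_\alpha$ or $y_{\alpha,1-\beta}$ when it is due, Black takes that
  cell and has escaped.

  (b) If Black omits $x_\alpha$ or $z_{\alpha\beta}$ when it is due,
  White takes that cell and has blocked. Suppose that Black's second
  move is neither $y_{\alpha0}$ nor $y_{\alpha1}$. White picks $\beta$
  such that $z_{\alpha\beta}$ is still empty, and takes
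  $y_{\alpha,1-\beta}$. After Black's next move, White takes
  $y_{\alpha\beta}$ or $z_{\alpha\beta}$, and has blocked.
\end{proof}

We also need to bring wires together again. A \emph{funnel} is a binary
tree of black switches of depth 4, with the poles facing the root. Its
leaves are its inputs and its root is its output. Even after two white
moves, Black can secure the connection of any one input to the output.
No outcome connects two inputs to each other.

\section{Sweep games are Hex realizable}\label{sec:sweep}

\subsection{Sweep games}

By a \emph{weighted automaton}, we mean a deterministic finite
automaton with an integer weight on each transition. The \emph{weight}
of a word is the sum of the weights along its run.

\begin{definition}[Sweep game]
  A \emph{sweep game} is given by a finite alphabet $\Delta$, an odd
  number $p$, a number $r\geq1$, and a weighted automaton over the
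  alphabet $\Delta\times X^p$, where $X=\{0,1\}^{2r}$. It is played on
  a non-empty word $v=v_1\cdots v_n$ over $\Delta$, and consists of $p$
  \emph{sweeps}. Sweep $j$ visits the positions $1,\ldots,n$, in
  increasing order if $j$ is odd and in decreasing order if $j$ is even.
  During its visit to position $i$, the players alternately name bits,
  starting with White, until they have produced an element
  $\xi^j_i\in X$. Black wins if the word whose $i$th letter is
  $(v_i,\xi^1_i,\ldots,\xi^p_i)$ has positive weight.
\end{definition}

Given a block $S_\delta$ for each $\delta\in\Delta$, we write $S_v$ for
$S_{v_1}\cdots S_{v_n}$.

\begin{theorem}\label{thm:sweep}
  For every sweep game, there are blocks $A$, $B$, and $S_\delta$
  $(\delta\in\Delta)$ of a common height such that for every non-empty
  word $v$, the position $AS_vB$ is a virtual connection if and only if
  Black wins the sweep game on $v$.
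\end{theorem}

The idea is as follows. Black's connection runs along the board $p$
times, passing through rounds in which the players name their bits. On
each visit to a block, Black must first repeat what was said there in
the earlier sweeps. If Black misquotes, the connection crosses itself.
The last sweep runs the automaton and selects a switch in each block
according to the weight of the transition. The connection finally has
to pass through the race between the selected switches.

\subsection{The blocks}

The following items run along the board. In their \emph{standard
order} from top to bottom, they are
\[
  \text{track }1,\ \text{rail }1,\ \ldots,\ \text{track }p,\ \text{rail }p,\
  \text{upper track},\ \text{middle track},\ \text{lower track}.
\]
The last three are the \emph{race tracks}. Each rail is a single wire.
At the sides of a block, each track is also a single wire, except that
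track $p$ has one wire for each state of the automaton. Track $j$ is
directed to the right if $j$ is odd, and to the left if $j$ is even.
The block $S_\delta$ has a left, a central, and a right zone. The wires
by which the tracks traverse the central zone are called
\emph{strands}, and each strand has a \emph{label}.

\paragraph{The numbered tracks.}
In the first zone that track $j$ meets, each of its incoming wires is
the root of a complete 4-ary tree of rounds, of depth $2r(j-1)+r$. Along
a branch of the tree, Black's bits in the first $2r(j-1)$ rounds spell
a tuple $(\xi^1,\ldots,\xi^{j-1})\in X^{j-1}$, called the
\emph{quotation}. White's bits in these rounds are ignored. The bits of
both players in the last $r$ rounds spell $\xi^j\in X$. The branch
continues as a strand. Its label is $(\xi^1,\ldots,\xi^j)$ if $j<p$. If
$j=p$, its label is $(\xi^1,\ldots,\xi^p,q)$, where $q$ is the state of
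the incoming wire. We call labels of the latter form \emph{full}.

In the last zone that track $j$ meets, a funnel collects its strands
into the outgoing wire. For $j=p$, there is one funnel per state. The
strand labelled $(\xi^1,\ldots,\xi^p,q)$ goes to the funnel of the state
that the automaton reaches from $q$ on reading
$(\delta,\xi^1,\ldots,\xi^p)$. The weight of this transition is the
\emph{weight of the label}. A state that receives no strand has its
outgoing wire unattached.

We draw each track so that its wires advance steadily in the track's
direction. Each escape of track $j$ is continued by a wire that
advances a little and then runs straight down to join rail $j$. It may
cross wires of track $j$, but it does not cross those that lead to it.

\paragraph{The race tracks.}
In the left zone, each race track branches into one strand for every
full label. In the right zone, these strands are joined together again.
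Both are plain junctions of wires.

\paragraph{The central zone.}
Two labels \emph{agree} if one is a prefix of the other, possibly
equal to it, and \emph{disagree} otherwise. Fix linear orders on $X$
and on the set of states. Let $\prec$ order the strands
lexicographically by their labels, with prefixes first and ties broken
by the standard order. Define $\prec'$ in the same way, but with the
orders on $X$ and on the states reversed. In both cases, put the rails
after all of the strands.

From left to right across the central zone, we arrange the strands and
rails vertically in the five orders
\[
  \text{standard},\quad \prec',\quad \prec,\quad \prec',\quad \text{standard}.
\]
Between consecutive arrangements, two wires cross once if their
relative order changes, and otherwise not at all. Disagreeing strands
are in opposite orders under $\prec$ and $\prec'$. Agreeing strands of
different tracks are in standard order under both, because a shorter
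label belongs to a higher track. Therefore:
\begin{enumerate}
\item[(C1)] Strands with disagreeing labels cross on both sides of the
  midline of the block.
\item[(C2)] Strands of different tracks with agreeing labels do not
  cross.
\item[(C3)] Rail $j$ does not cross tracks $1,\ldots,j$.
\end{enumerate}

At the midline, the three race strands with a given full label are
adjacent. Let $\omega$ be the weight of the label. If $\omega>0$, we
insert a black switch of depth $2\omega$ in the upper strand. If
$\omega<0$, we insert a white switch of depth $2|\omega|$ in the lower
strand. In either case, the pole faces right, contact 2 faces left, and
contact 1 is joined to the middle strand.

\paragraph{The end blocks.}
In $A$, track 1 is attached to the left edge, and track $j$ is joined
to track $j+1$ for each even $j$. The upper track is joined to the
lower track. The rails and the middle track simply end, and the turns
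pass around their ends.

In $B$, all rails are attached to the right edge, and track $j$ is
joined to track $j+1$ for each odd $j<p$. A funnel collects the wires
of track $p$, and its output is joined to the upper track. Each of
these turns crosses one rail. We count a turn as part of the track that
it leads to, so that (C3) remains true. Finally, $B$ has a white switch
of depth 2, with contact 1 on the middle track, contact 2 on the lower
track, and its pole attached to the right edge.

\subsection{The race}

Suppose that the players start at the first round of track 1 and play
properly, always continuing with the round to which the chosen exit
leads. We call the route traced from the left edge the \emph{line}. As
long as all quotations are correct, the strands of the line in each
block agree, so by (C2), the line does not cross itself. After a visit
with an incorrect quotation, the line crosses itself by (C1).

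Suppose that all $p$ sweeps are completed with correct quotations. Then
the players have played the sweep game on $v$, and the line reaches the
right end of the upper track. In each block, the strand of the line in
track $p$ has a full label. We call the race strands with that label
\emph{active}. By (C2), they cross neither the line nor each other. The
\emph{active race} is what remains of the race tracks, including the
switch in $B$, when the other race strands are deleted and crossings
are replaced by plain wires.

\begin{lemma}\label{lem:race}
  As a connection from the end of the line to the right edge, the
  active race has value $\top$ if Black won the play of the sweep game,
  and value $\bot$ otherwise.
\end{lemma}

\begin{proof}
  Let $P$ be the sum of the positive weights along the automaton's run,
  and $-N$ the sum of the negative ones. The upper and middle tracks
  form a concatenation of black switches, of value $G_{2P}$. (If there
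  are none, they form the atom $a=G_0$.) The lower and middle tracks
  form a concatenation of white switches, of value $G\opp_{2N+2}$. The
  middle track is contact 1 of both, and the turn in $A$ joins their
  contacts 2. So the value is $G_{2P}+_jG\opp_{2N+2}$. By
  Proposition~\ref{prop:switches}, this is $\top$ if $P>N$ and $\bot$
  if $P\leq N$.
\end{proof}

\subsection{The strategies}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
  White moves first. A proper play of a round touches no switch and no
  other round, and leaves White to move. So Lemma~\ref{lem:round}
  applies to each successive round on the line.

  Suppose that Black wins the sweep game. Black plays the rounds by
  Lemma~\ref{lem:round}(a), quoting correctly and choosing the other
  bits by a winning strategy. There are two cases.

  In the first case, Black escapes from a round in some track $j$.
  Consider the route formed by the line so far, the escape wire, and
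  rail $j$ from there to the right edge. If Black escaped by taking both
  cells of a fork, include the wires to both contacts of its switch. The
  cells on this route are black. By (C2), (C3), and the placement of the
  escape wires, the route does not cross itself. White has made at most
  two moves in switches. So Black can secure the required connection in
  each crossing and each funnel on the route. By
  Lemma~\ref{lem:secure}, Black can do all of this simultaneously, and
  wins.

  In the second case, all rounds are played properly. Black secures the
  required connections in the crossings and funnels on the line, and in
  the crossings on the active strands. By Lemma~\ref{lem:race}, Black
  also secures a winning outcome in the switches of the active race.
  These conditions concern disjoint sets of switches, so Black wins by
  Lemma~\ref{lem:secure}.

  Now suppose that White wins the sweep game. White plays the rounds by
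  Lemma~\ref{lem:round}(b), naming arbitrary bits during quotations and
  following a winning strategy otherwise. White continues until
  \begin{enumerate}
  \item[(i)] White blocks a round, or
  \item[(ii)] a visit with an incorrect quotation is completed, or
  \item[(iii)] all sweeps are completed with correct quotations.
  \end{enumerate}
  At that point, Black has made at most two moves in switches. By
  Lemmas~\ref{lem:secure} and~\ref{lem:crossing}, White can force all of
  the following. Every crossing has an exclusive outcome. The switches
  of each properly played round separate its entry from the escapes and
  the unchosen exits. In case (i), the switches of the last round
  complete the block. In case (iii), the active race has outcome
  $\bot$, which White can secure by Lemma~\ref{lem:race}.

  In the final position, follow the black component of the left edge
  along the line. It cannot turn at a crossing. It cannot leave a round
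  except by the chosen exit, nor leave a funnel except by the output.
  So it cannot reach the right edge unless it runs along the entire
  line to the upper track. In case (i), it stops at or before the
  blocked round. In case (ii), the line crosses itself, and is broken
  at that crossing. In case (iii), suppose that the line is unbroken.
  By (C1), every inactive race strand is then broken on both sides of
  the midline, so these strands and their switches contribute no
  connections. The active race does not connect the line to the right
  edge either. Thus White wins in all cases.
\end{proof}

\section{Sweep games simulate Turing machines}\label{sec:machines}

In this section, we consider properties of tuples of words of a common
length $n\geq1$, over finite alphabets. Such a tuple can be read as one
word over the product alphabet. A property is \emph{basic} if there is
a weighted automaton such that the property holds exactly when the
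weight is positive. It is \emph{definable} if it can be built from
basic properties using negation, conjunction, disjunction, and
quantifiers over words of length $n$.

We can add any constant to the weight of all non-empty words by giving
the automaton a new initial state. We can also negate all weights.
Hence the properties ``weight $>c$'' and ``weight $\leq c$'' are basic
for every integer $c$, and so is the negation of a basic property.
Every regular property is basic as well. Indeed, let $f$ be 1 on
accepting states and 0 on the others. Give a transition from $q$ to
$q'$ the weight $f(q')-f(q)$, and add the value of $f$ at the initial
state as a constant.

Let $M$ be an alternating multitape Turing machine that halts within
$cn$ steps on inputs of length $n\geq1$. We may assume that its choices
are binary and that it idles after halting. Suppose that before each
step, White and then Black name a bit. The machine uses White's bit in
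a universal state and Black's bit in an existential state. The bits for
$cn$ steps form a word $\xi$ of length $n$ over $\{0,1\}^{2c}$. Let
$\Phi(v,\xi)$ say that the resulting run on input $v$ accepts. Then $M$
accepts $v$ if and only if Black can force $\Phi(v,\xi)$.

\begin{lemma}\label{lem:definable}
  The property $\Phi$ is definable.
\end{lemma}

\begin{proof}
  A \emph{log} is a word $\eta$ of length $n$ whose $i$th letter lists
  a state and a scanned symbol for each tape, for each of the steps
  $c(i-1)+1,\ldots,ci$. Together with $\xi$, each entry determines the
  symbols written, the head movements, and the next state. We say that
  the log is \emph{correct} if the following hold.
  \begin{enumerate}
  \item[(1)] The first state is the initial state, and each later state
    is the one determined by the preceding entry.
  \item[(2)] For each tape and each step $t$, the symbol scanned at step
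    $t$ is the one written at the latest earlier step with the same head
    position. If there is no such step, it is $v_i$ if the head is on
    cell $i$ of the input, and blank otherwise.
  \end{enumerate}
  By induction on the steps, the only correct log is that of the actual
  run. So $\Phi$ says that there exists a correct log ending in
  acceptance. Acceptance and condition (1) are regular.

  For condition (2), represent a step, or a position in $v$, by a word
  of length $n$ with exactly one non-blank letter. This lets us quantify
  over steps and positions. The order of two steps, the letter $v_i$,
  and the symbols scanned and written at a step are all described by
  regular properties. Let $h(t)$ be the head position on the given tape
  at step $t$, according to the log. It is $1$ plus the number of right
  moves minus the number of left moves before step $t$. So, up to
  constants, $h(s)-h(t)$ and $h(t)-i$ are weights computed by automata
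  that read $\xi$, $\eta$, and the words representing $s$, $t$, and
  $i$. Each of the equations $h(s)=h(t)$ and $h(t)=i$ is therefore a
  conjunction of two basic properties. It follows that (2) is definable.
\end{proof}

\begin{theorem}\label{thm:words}
  Let $L$ be a language over $\Delta$ in $\ATIME(n)$. There are blocks
  $A$, $B$, and $S_\delta$ $(\delta\in\Delta)$ of a common height such
  that for every non-empty word $v$, the position $AS_vB$ is a virtual
  connection if and only if $v\in L$.
\end{theorem}

\begin{proof}
  Let $M$ be a machine for $L$, with $c$ and $\Phi$ as above. By
  Lemma~\ref{lem:definable}, and since basic properties are closed under
  negation, we can write $\Phi$ in the form
  \[
    Q_1\eta^1\cdots Q_m\eta^m\ \bigvee_s\bigwedge_t\
    \Psi_{st}(v,\xi,\eta^1,\ldots,\eta^m),
  \]
  where each $Q_l$ is $\exists$ or $\forall$, the indices $s,t$ range
  over finite sets, and each $\Psi_{st}$ is basic. Choose $r\geq c$ so
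  large that $\{0,1\}^r$ maps onto each of these index sets and onto the
  alphabet of each $\eta^l$, and fix such maps.

  We define a sweep game. The first sweep produces $\xi$, using the
  first $2c$ bits of each visit. Sweep $l+1$ produces $\eta^l$, which is
  read from Black's bits if $Q_l=\exists$ and from White's bits if
  $Q_l=\forall$. In the next sweep, Black's bits at position 1 name $s$.
  In the one after that, White's bits at position 1 name $t$. If
  necessary, we add one more sweep to make their number odd. All other
  bits are ignored. The automaton learns $s$ and $t$ from its first
  letter, and acts on the whole word as the automaton for $\Psi_{st}$.

  After the first sweep, Black has a winning strategy exactly when
  $\Phi(v,\xi)$ holds. So Black wins the sweep game on $v$ exactly when
  $M$ accepts $v$, and Theorem~\ref{thm:sweep} applies.
\end{proof}

\section{The spectra of periodic families}\label{sec:spectra}

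\subsection{Proof of the main theorem}

Applied to a one-letter alphabet, Theorem~\ref{thm:words} already shows
that every set in $\ATIME(n)$ is a spectrum. To make the height and the
end blocks independent of the set, we use a universal machine.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By a theorem of Paul, Prauss, and Reischuk \cite{PPR}, an alternating
  multitape machine running in time $O(n)$ can be simulated by an
  alternating one-tape machine in time $O(n)$. Consider the following
  alternating machine over the alphabet $\{0,1,\#\}$. It checks that its
  input has the form $u^n$, where $u$ is the binary code of a one-tape
  alternating machine $M$, followed by one or more symbols $\#$. It then
  simulates $M$ on the unary input $n$, and rejects on any branch on
  which the simulation takes more than $|u^n|$ of its own steps. This
  machine runs in linear time. Let $A$, $B$, and $S_\delta$ be the
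  blocks that Theorem~\ref{thm:words} gives for its language.

  Given $L$ in $\ATIME(n)$, choose a one-tape linear-time machine $M$
  for it. The simulation of $M$ takes at most $Cn$ steps, for a constant
  $C$ depending only on $M$. Let $u$ be the code of $M$ followed by $C$
  symbols $\#$, and let $S=S_u$. The simulation is never cut off, so
  $\Spec(A,S,B)=L$.

  For the converse, fix any periodic family, and let $e=O(n)$ be the
  number of empty cells of $AS^nB$. An alternating machine lets White
  and Black take turns writing down names of these cells, $e$ times
  each. This takes $O(n\log n)$ steps. A cell is black if Black was the
  first to name it, and white otherwise. Writing an old or invalid name
  amounts to passing, which cannot help a player in Hex, so this game
  has the same winner as the position. The machine now guesses the final
  coloring and branches universally. It either checks the color of one
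  cell by a scan of the list, in $O(n\log n)$ steps, or checks that the
  guessed coloring connects Black's edges. The latter takes $O(n)$
  steps, because the height is fixed.
\end{proof}

\subsection{Application: Verifying families of templates}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
  The problem is in $\Pi^0_1$ because each individual position can be
  solved. For hardness, fix a deterministic universal Turing machine
  $U$. Let $L$ consist of the words $v$ over $\{0,1,\#\}$ such that $U$,
  given the longest prefix of $v$ without a $\#$, does not halt within
  $|v|$ steps. This language is decidable in linear time, so
  Theorem~\ref{thm:words} gives blocks for it. For a binary word $w$,
  let $S=S_{w\#}$. Then $AS^nB$ is a virtual connection for all $n$ if
  and only if $U$ does not halt on $w$.
\end{proof}

In our positions, only one wire touches the left edge. We can therefore
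replace that edge by a single stone. So it is also undecidable whether
a periodic pattern connects a stone to the edge from every distance.
This is the validity condition for edge templates; we make no claim of
minimality.

\begin{corollary}
  No computable function of the size of $S$ bounds the least $n$, when
  there is one, for which $AS^nB$ is not a virtual connection. If ZFC is
  consistent, there is a periodic family that consists entirely of
  virtual connections, but for which ZFC does not prove this.
\end{corollary}

\begin{proof}
  A computable bound would decide the problem in
  Theorem~\ref{thm:undecidable}. For the second claim, the blocks $S$
  for which ZFC proves the statement form a recursively enumerable set.
  It contains no false instance, since a false instance is refuted by a
  finite computation. The true instances are not recursively
  enumerable, so one of them is missing.
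\end{proof}

\begin{corollary}
  There is a periodic family for which it is EXPSPACE-complete to
  decide, given $n$ in binary, whether $AS^nB$ is a virtual connection.
\end{corollary}

\begin{proof}
  A Hex position can be solved in space polynomial in its size, which
  gives the upper bound. By padding, there is an EXPSPACE-complete set
  of integers whose $m$-bit members can be recognized in space
  $O(2^{m/2})$. For $s(m)\geq m$, deterministic space $s(m)$ is
  contained in alternating time $O(s(m)^2)$ \cite{CKS}. Since unary
  numbers can be converted to binary in linear time, the unary version
  of this set is in $\ATIME(n)$. By Theorem~\ref{thm:main}, it is a
  spectrum.
\end{proof}

\subsection{Comparison with Bridg-It}

Demer and Selinger \cite[Sec.~2]{DS} identify Hex and Bridg-It as the
universal planar Shannon games of degree 3 and 2, respectively. The
positions of degree 2 are those given by networks of cells and wires
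alone, with no switches. For them, none of the above can happen.

\begin{proposition}
  If $A$, $S$, and $B$ are given by networks without switches, then
  $\Spec(A,S,B)$ is eventually periodic, and a finite automaton for it
  can be computed from the networks.
\end{proposition}

\begin{proof}
  The position is an edge Shannon game on the multigraph whose vertices
  are the connected systems of wires and whose edges are the cells. By
  Lehman's theorem \cite{Lehman}, Black wins moving second if and only
  if there are two edge-disjoint trees on the same vertex set that
  contain both terminals. Each block has boundedly many wires and cells,
  and is attached only to its neighbors. So this condition is
  expressible in monadic second-order logic over the sequence of blocks.
  By B\"uchi's theorem \cite{Buchi}, it effectively defines a regular
  language, and regular unary languages are eventually periodic.
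\end{proof}

\section{Application: Doubly periodic positions}\label{sec:doubly}

By Nash's strategy stealing argument, the first player wins on every
empty square board. Crossings also show that the corresponding question
for other patterns is undecidable. Here no end blocks and no races are
needed.

\begin{theorem}
  It is undecidable, given an $m\times m$ block $P$, whether Black,
  moving first, wins on the board made of $N\times N$ copies of $P$ for
  every $N\geq1$.
\end{theorem}

\begin{proof}
  By Berger's theorem \cite{Berger}, it is undecidable whether a finite
  set $T$ of Wang tiles can tile the plane. By compactness, it can do so
  if and only if it tiles arbitrarily large squares. Given $T$, we
  describe a network in a rectangle, which we call a \emph{room}. The
  block $P$ consists of two rooms, one above the other, so the board has
  $N$ columns of $2N$ rooms.

  The top and bottom sides of a room have a port $(\kappa,d)$ for each
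  edge color $\kappa$ and each $d\in\{\uparrow,\downarrow\}$. The left
  and right sides have two ports, $\cap$ and $\cup$. Adjacent rooms
  share their ports. A room contains the following wires.
  \begin{itemize}
  \item For each tile and each $d$, a \emph{tile wire} joins the bottom
    and top ports that carry the tile's bottom and top colors and the
    direction $d$.
  \item \emph{Starting wires} join the left port $\cup$ to each top port
    $(\kappa,\uparrow)$, and the left port $\cap$ to each bottom port
    $(\kappa,\downarrow)$.
  \item \emph{Finishing wires} join each bottom port $(\kappa,\uparrow)$
    to the right port $\cap$, and each top port $(\kappa,\downarrow)$ to
    the right port $\cup$.
  \end{itemize}
  We make every two wires of a room cross. We also make a wire $e$ cross
  a wire $e'$ of the room to its right exactly when $e'$ is a finishing
  wire, or both are tile wires and the tiles do not match horizontally.
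  To do so, run all the wires of a room vertically through its middle.
  For each required pair, permute them so that $e$ is rightmost at one
  height and $e'$ is leftmost at a nearby height, and let $e$ make a
  small loop into the next room across $e'$. At the left edge of the
  board, the stray loops connect the edge to nothing new. At the right
  edge, the loops attach only wires of the last column to the edge.

  Suppose that $T$ tiles the plane. Black chooses a route that goes
  alternately up and down the columns, using $c+1$ consecutive rooms in
  column $c$. It takes a starting wire in the first of these rooms, a
  finishing wire in the last, and tile wires from a fixed tiling in
  between. The route needs $N+1\leq 2N$ rows. The room to the left of
  each finishing wire is unused, so the route does not cross itself. By
  Lemmas~\ref{lem:secure} and~\ref{lem:crossing}, Black wins.

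  Conversely, suppose that Black wins for all $N$. White can secure that
  every crossing is exclusive, so that each room has at most one
  unbroken wire. Because of the ports, Black's connection then traverses
  each column $c<N$ in a single vertical run $I_c$ of at least two
  rooms, from a starting wire to a finishing wire. The run $I_{c+1}$
  starts at the height where $I_c$ ends, and goes in the opposite
  direction. It cannot finish at a height belonging to $I_c$. As sets of
  heights, the runs therefore satisfy
  $I_1\subsetneq I_2\subsetneq\cdots\subsetneq I_{N-1}$. Their interior
  rooms carry tiles that match vertically and horizontally. As $N$
  grows, this gives tilings of arbitrarily large squares.
\end{proof}

\section*{Conclusions and future work}

We have shown that the winner of a periodic Hex position can depend on
its length in any way that an alternating machine can compute in linear
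time, and in little more than that. In particular, no algorithm can
verify all infinite families of virtual connections. The strips have
bounded height, so their power comes from the counting of moves.

Several questions remain. We do not know whether the logarithmic gap in
Theorem~\ref{thm:main} can be closed. The height $k$ in our
construction is very large, and we have not determined the least height
at which undecidability begins. Our blocks are joined by many wires,
and the proof does not apply to the concatenation of copies of a single
3-terminal position, which may well be decidable. Finally, our patterns
are far from empty. The results limit what general methods for periodic
positions can achieve, but they do not settle any question about ladders
or templates on an empty board.

\end{document}
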